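\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\proof}{\noindent{\em Proof}.\quad}
\newcommand{\proofend}{\hfill$\Box$\medskip}
\newcommand{\claim}[1]{\smallskip\noindent{\bf Claim #1}: }
\newcommand{\tutte}{{\bf T}}
\newcommand{\Log}{\operatorname{Log}}

\begin{document}

\title{Eventual unimodality of Kac polynomials and of weight polynomials of tiered trees via Tutte polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The {\it Kac polynomial} $A_{Q,\alpha}(q)$ counts the absolutely indecomposable representations of a quiver $Q$ with dimension vector $\alpha$ over $\mathbb F_q$. The weight polynomials $P_p(q)$ of tiered trees, the Tutte polynomials $\tutte_G(1,q)$ and the reversed Poincar\'e polynomials of Nakajima quiver varieties are special cases. Hennecart conjectured that the rescaled coefficients of $A_{Q,\alpha}(q)$ approach a limit curve as the arrow multiplicities grow. In this article, we prove this and identify the curve as a log-concave spline obtained from a Tutte polynomial. We then show that, if $\alpha$ has total dimension at least $7$, multiplying any connected spanning set of non-loop arrows by a large integer makes the whole coefficient sequence unimodal. Likewise, $P_p(q)$ is unimodal once one tier is large compared with the others. Furthermore, we show that unimodality fails for smooth quiver varieties in general: the even Betti numbers of the moduli space of framed sheaves on $\mathbb P^2$ with $c_2=4$ are not unimodal in any rank $r\ge18$.
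\end{abstract}

\section{Introduction}

\subsection{Tiered trees and Kac polynomials}

Let $p=(p_1,\cdots,p_m)$ be an ordered partition of $n$. Consider the maps $t$ from $\{1,\cdots,n\}$ to $\{1,\cdots,m\}$ which take each value $i$ exactly $p_i$ times. Each of them gives a {\it complete tiered graph} $G_t$, whose edges are the pairs $u<v$ with $t(u)<t(v)$. The spanning trees of these graphs are the {\it tiered trees} of type $p$. By \cite[Theorem 2.9]{dggs}, their weight polynomial is
\begin{equation}\label{eqP}
P_p(q)=\sum_{t:\ G_t\text{ connected}}\tutte_{G_t}(1,q),
\end{equation}
where $\tutte_G(x,y)$ is the Tutte polynomial. Starting from (\ref{eqP}), Dong and Yan \cite{dy} gave elementary proofs that $P_p(q)$ is symmetric in the parts of $p$ and that $P_{(1,p_1,p_2)}(q)=P_{(p_1+1,p_2+1)}(q)$.

A {\it quiver} $Q$ is a finite directed graph, with loops and parallel arrows allowed. Let $I$ be its vertex set. For $\alpha\in\mathbb N^I$, write $|\alpha|=\sum_i\alpha_i$ and $\alpha!=\prod_i\alpha_i!$. The number $A_{Q,\alpha}(q)$ of isomorphism classes of absolutely indecomposable representations of $Q$ over $\mathbb F_q$ with dimension vector $\alpha$ is a polynomial in $q$. If it is not zero, its degree is $1-\sum_i\alpha_i^2+\sum_{i\to j}\alpha_i\alpha_j$ \cite{kac}. Its coefficients are non-negative integers \cite{hlrv}.

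If $Q$ is connected and all $\alpha_i=1$, then $A_{Q,\alpha}(q)=\tutte_Q(1,q)$. The polynomial $P_p(q)$ is also a Kac polynomial \cite{dggs,glrv}. If the entries of $\alpha$ are coprime, the coefficients of $A_{Q,\alpha}(q)$, read from the top, are the Betti numbers $b_0,b_2,b_4,\cdots$ of a smooth Nakajima quiver variety \cite{cbv,hlrv}.

\subsection{Earlier results on the coefficients}

We call a polynomial {\it unimodal} if its coefficients first weakly increase and then weakly decrease. Huh \cite{huh} proved that $\tutte_G(1,q)$ is log-concave without internal zeros, and hence unimodal. This settles the case where all $\alpha_i=1$. It does not apply to sums such as (\ref{eqP}), and general Kac polynomials are not log-concave, since the Gaussian binomial coefficients are among them.

Hausel and Rodriguez Villegas \cite{hrv} proved a hard Lefschetz theorem which shows that the first half of the even Betti numbers of a smooth quiver variety is increasing. They also began the study of limit shapes of these numbers. Hennecart \cite[Section 5]{hen} fixed $\alpha$ and let the numbers of arrows grow proportionally. He conjectured that the rescaled even and odd coefficients converge to a limit curve, and pointed out the unimodality of these two subsequences in his computations.

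The result closest to ours is due to Helleloid and Rodriguez Villegas \cite{herv}. They expressed the leading terms of the derivatives of $A_{Q,\alpha}(q)$ at $q=1$ by counts of connected graphs. This controls the moments of the coefficient sequence, but not its individual terms.

\subsection{Main results}

Fix a quiver $Q$, a vector $\alpha$ with all $\alpha_i\ge1$, and a set of arrows of $Q$ which we call {\it heavy}. Let $n=|\alpha|$. Let $Q_N$ be obtained from $Q$ by replacing each heavy arrow by $N$ parallel arrows, and write
$$A_{Q_N,\alpha}(q)=\sum_k a_k(N)q^k.$$
Let $h_{ij}$ be the number of heavy arrows from $i$ to $j$, and let $s_0=\sum_i h_{ii}\alpha_i$. Let $\Gamma$ be the loopless multigraph with $\alpha_i$ copies of each vertex $i$, in which a copy of $i$ and a different vertex which is a copy of $j$ are joined by $h_{ij}+h_{ji}$ edges. Let $M$ be the number of edges of $\Gamma$.

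For a set partition $\pi$ of $V(\Gamma)$ with $\ell$ blocks, let $\mu(\pi)=(-1)^{\ell-1}(\ell-1)!$, and let $m(\pi)$ be the number of edges lying inside its blocks. We define the {\it Tutte spline} of $\Gamma$ by
\begin{equation}\label{eqf}
f_\Gamma(x)=\frac{(-1)^{n-1}}{(n-2)!}\sum_\pi\mu(\pi)\,(x-m(\pi))_+^{n-2},
\end{equation}
where $y_+^j=y^j$ for $y\ge0$ and $y_+^j=0$ for $y<0$. Hennecart's limit conjecture is the case of the next theorem in which all arrows are heavy.

\begin{theo}\label{th1}
Assume that $\Gamma$ is connected and $n\ge3$. Then, uniformly in $k$,
$$a_k(N)=\frac{N^{n-2}}{\alpha!}\,f_\Gamma\Big(\frac kN-s_0\Big)+O(N^{n-3}).$$
The function $f_\Gamma$ is continuous, positive on $(0,M)$ and zero elsewhere, and $f_\Gamma^{1/(n-2)}$ is concave on $[0,M]$.
\end{theo}

Theorem~\ref{th1} does not decide unimodality, as its error term is as large as the differences between consecutive coefficients. Our main result is the following.

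\begin{theo}\label{th2}
Assume that $\Gamma$ is connected and that no loop is heavy. For all sufficiently large $N$, the following statements hold:
\begin{enumerate}
\item[(i)] if $n\ge7$, then $A_{Q_N,\alpha}(q)$ is unimodal; and
\item[(ii)] if $n\ge5$, then both $(a_{2k}(N))_k$ and $(a_{2k+1}(N))_k$ are unimodal.
\end{enumerate}
\end{theo}

The smooth Nakajima variety $\mathcal M(v,w)$ of a quiver corresponds to adding a vertex of dimension $1$ with $w_i$ arrows to each vertex $i$. Taking these arrows to be the heavy ones gives the next consequence.

\begin{cor}
Fix a quiver and vectors $v,w$ with positive entries. If $|v|\ge6$, then the even Betti numbers of $\mathcal M(v,Nw)$ are unimodal for all sufficiently large $N$.
\end{cor}

Tiered trees are not covered by Theorem~\ref{th2}, because the number of vertices of the quiver grows with $p$. Nevertheless, the same splines apply to them.

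\begin{theo}\label{th3}
For each $k\ge1$ there is a number $n_0(k)$ such that $P_p(q)$ is unimodal whenever $p$ is an ordered partition of $n\ge n_0(k)$ with a part equal to $n-k$.
\end{theo}

Kac polynomials with non-coprime $\alpha$ can fail to be unimodal. For instance, for one vertex with $g$ loops, $A_{Q,2}(q)=q^{2g-1}(1+q^2+\cdots+q^{2g-2})$ \cite{hen}. We show that a failure also occurs for smooth quiver varieties, where we know of no earlier example. Let $M(r,c)$ be the moduli space of framed torsion-free sheaves on $\mathbb P^2$ with rank $r$ and $c_2=c$. It is the variety $\mathcal M(c,r)$ of the quiver with one vertex and one loop.

\begin{theo}\label{th4}
For every $r\ge18$, the Betti numbers of $M(r,4)$ satisfy $b_{4r+4}>b_{4r+6}<b_{4r+8}$. In particular, Theorem~\ref{th2}\,(i) does not extend to $n=5$.
\end{theo}

We do not compute the thresholds in Theorems~\ref{th2} and \ref{th3}, and we do not settle whether $P_p(q)$ is unimodal for every $p$. The rest of the article has the following plan:
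\begin{itemize}
\item Section~\ref{sec2} proves that Tutte splines are log-concave, and that their maximum is non-degenerate unless one edge dominates the graph.
\item Section~\ref{sec3} uses Hua's formula to estimate differences of coefficients, and proves exact monotonicity at both ends of the sequence.
\item Theorems~\ref{th1} and \ref{th2} are proved in Section~\ref{sec4}, Theorem~\ref{th3} in Section~\ref{sec5}, and Theorem~\ref{th4} in Section~\ref{sec6}.
\end{itemize}
Throughout, $[j]=1+q+\cdots+q^{j-1}$. Unless stated otherwise, $[q^k]R$ is the coefficient of $q^k$ in the Laurent expansion of $R$ at $0$.

\section{Tutte splines}\label{sec2}

In this section, $G=(V,E)$ is a connected simple graph with $n\ge2$ vertices and positive real edge weights $m_e$ of sum $M$. A multigraph is regarded as a weighted graph. We define $f_G$ by (\ref{eqf}), where $m(\pi)$ is now the total weight of the edges inside the blocks of $\pi$.

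The set of edges inside the blocks of a partition is called a {\it flat}. These are the flats of the cycle matroid of $G$, which has rank $n-1$. Every flat avoiding an edge $e$ lies in a flat of rank $n-2$ avoiding $e$, and the flats of rank $n-2$ come from partitions into two connected blocks. In a contraction $G/e$, parallel edges are merged and their weights are added.

\subsection{Concavity}

Expanding $q^{m_e}=1+(q^{m_e}-1)$ and applying M\"obius inversion on set partitions gives the standard identity
\begin{equation}\label{eqC}
C_G(q):=\sum_\pi\mu(\pi)q^{m(\pi)}=\sum_{\substack{S\subseteq E\\ (V,S)\text{ connected}}}\ \prod_{e\in S}(q^{m_e}-1).
\end{equation}
For integer weights, this equals $(q-1)^{n-1}\tutte_G(1,q)$. The identity also holds for disconnected graphs, where both sides vanish.

Let $n\ge3$. As $C_G$ vanishes to order $n-1$ at $q=1$, the polynomial $\sum_\pi\mu(\pi)(x-m(\pi))^{n-2}$ is zero. Hence
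\begin{equation}\label{eqf2}
f_G(x)=\frac1{(n-2)!}\sum_\pi\mu(\pi)\,(m(\pi)-x)_+^{n-2},
\end{equation}
and $f_G$ vanishes outside $(0,M)$. As a function of $(x,m)$, it is homogeneous of degree $n-2$ and of class $C^{n-3}$. For $n\ge4$, differentiating (\ref{eqf}) gives
\begin{equation}\label{eqd}
\frac{\partial}{\partial m_e}f_G(x)=f_{G/e}(x-m_e).
\end{equation}

Log-concavity in $x$ alone can be deduced from Huh's theorem. We need concavity jointly in $x$ and the weights, and obtain it by Okounkov's method of convex bodies \cite{oko}.

\begin{pro}\label{pr21}
For $n\ge3$, the function $f_G(x)$ is positive on the cone
$$\mathcal C=\{(x,m): m_e>0 \mbox{ for all } e,\ 0<x<M\},$$
and $f_G(x)^{1/(n-2)}$ is concave on $\mathcal C$.
\end{pro}

\proof Let $r=n-2$. For an edge $e=uv$, let $\ell_e=z_u-z_v$. For integer weights, let $\mathcal P_d(m)$ be the span of the products $\prod_e\ell_e^{y_e}$ of degree $d$ such that $0\le y_e\le m_e$ and the edges with $y_e<m_e$ form a connected spanning subgraph. Postnikov and Shapiro \cite[Section 9]{ps} proved that
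$$\dim\mathcal P_d(m)=[q^{M-n+1-d}]\,\tutte_G(1,q).$$
By definition, $\mathcal P_d(m)\,\mathcal P_{d'}(m')\subseteq\mathcal P_{d+d'}(m+m')$.

Let $(x,m)$ be an integer point of $\mathcal C$ and let $d=M-x$. Dividing (\ref{eqC}) by $(q-1)^{n-1}$ and expanding, we get
$$\dim\mathcal P_{Nd}(Nm)=N^rf_G(x)+O(N^{r-1}).$$
Set $z_n=0$ and $z_{n-1}=1$; this substitution is injective on each $\mathcal P_{Nd}(Nm)$. For $N\ge1$, let $\Sigma_N\subseteq\mathbb N^r$ be the set of lexicographic leading exponents of the non-zero elements of this space, and let $\Sigma_0=\{0\}$. Then $|\Sigma_N|=\dim\mathcal P_{Nd}(Nm)$, the entries of $\Sigma_N$ are at most $Nd$, and $\Sigma=\bigcup_N\Sigma_N\times\{N\}$ is a semigroup.

For large $N$, there is a product $g=\prod_e\ell_e^{y_e}$ of degree $Nd-1$ with all $y_e\le Nm_e-2$. All $g\ell_e$ lie in $\mathcal P_{Nd}(Nm)$, and so do $g,gz_1,\cdots,gz_r$ after the substitution. Thus $\Sigma$ generates the group $\mathbb Z^{r+1}$.

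For a semigroup with these properties, the closure $\Delta(x,m)$ of $\bigcup_{N\ge1}\Sigma_N/N$ is a convex body with non-empty interior, and its volume is $\lim|\Sigma_N|/N^r$ \cite[Proposition 2.1]{lm}. So its volume is $f_G(x)>0$. Since $\Delta(x,m)+\Delta(x',m')\subseteq\Delta(x+x',m+m')$, the Brunn--Minkowski inequality shows that $f_G^{1/r}$ is superadditive on the integer points of $\mathcal C$. By homogeneity and continuity, it is concave on $\mathcal C$. Being positive at the rational points, it is positive everywhere on $\mathcal C$.
\proofend

In particular, every critical point of $f_G$ in $(0,M)$ is a global maximum.

\subsection{Critical points}

\begin{lem}\label{le21}
Let $n\ge4$. If $0<x\le m_e$ and $f_G'(x)=0$, then every flat avoiding $e$ has weight at most $x$.
\end{lem}

\proof Let $e=uv$. Regard (\ref{eqC}) as a polynomial identity in the quantities $q^{m_{e'}}$, and replace $q^{m_e}$ by $0$. On the right, the terms of $S$ and $S\setminus\{e\}$ cancel unless $e$ is a bridge of $(V,S)$. Hence
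$$\sum_{\pi\text{ separates }u,v}\mu(\pi)q^{m(\pi)}=-\sum_U C_{G[U]}(q)\,C_{G[V\setminus U]}(q),$$
where $u\in U$, $v\notin U$, and both induced subgraphs are connected.

The Laplace transform of $f_G$ is $C_G(e^{-s})/(-s)^{n-1}$. Only the partitions separating $u$ and $v$ contribute to (\ref{eqf}) on $(0,m_e]$. Therefore, on this interval,
$$f_G'=\sum_U f_{G[U]}*f_{G[V\setminus U]},$$
where the spline of a single vertex is read as the Dirac mass at $0$. As $n\ge4$, each convolution is continuous. By Proposition~\ref{pr21}, it is positive on $(0,m(\{U,V\setminus U\}))$ and zero elsewhere. Thus every flat of rank $n-2$ avoiding $e$ has weight at most $x$, and the result follows.
\proofend

\begin{lem}\label{le22}
Let $n\ge4$ and $0<x<M$. If $f_G'(x)=0$ and the right derivative $f_G''(x+)$ is zero, then $m_e\ge x$ for some edge $e$.
\end{lem}

\proof We use induction on $n$. Suppose that $m_e<x$ for all $e$.

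If $n=4$, then $f_G$ is piecewise quadratic, and so it is constant just to the right of $x$. In this case we increase $x$ slightly, so that $x\ne m(\pi)$ for all $\pi$. Now, for every $n\ge4$, the function $\log f_G$ is concave and of class $C^2$ near $(x,m)$. The $(x,x)$-entry of its Hessian is zero, so the whole row of this entry is zero. By (\ref{eqd}),
\begin{equation}\label{eqcrit}
f_{G/e}'(x-m_e)=0\qquad\mbox{for all }e\in E.
\end{equation}

First let $n=4$. Call a flat of rank $2$ {\it large} if its weight exceeds $x$. By (\ref{eqf2}), $f_G''(x)$ is $1$ minus the number of large flats, so there is exactly one large flat. Again by (\ref{eqf2}), $f_{G/e}'(x-m_e)+1$ is the number of large flats containing $e$. By (\ref{eqcrit}), the large flat contains every edge. This is impossible, as $E$ has rank $3$.

Now let $n\ge5$.

\claim{1} Each edge $e$ lies in a flat $F_e$ of rank $2$ and weight at least $x$, which is contained in every flat that contains $e$ and has weight greater than $x$.

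By (\ref{eqd}), Euler's identity reads $xf_G'(x)+\sum_em_ef_{G/e}(x-m_e)=(n-2)f_G(x)$. Differentiating twice from the right gives
$$xf_G'''(x+)+\sum_em_ef_{G/e}''((x-m_e)+)=(n-4)f_G''(x)=0.$$
The point $x$ is a maximum of $f_G$ with $f_G''(x)=0$, so $f_G'''(x+)\le0$. By (\ref{eqcrit}), $x-m_e$ is a maximum of $f_{G/e}$, so the other terms are also non-positive. Hence all terms vanish. By induction, $G/e$ has an edge of weight at least $x-m_e$. Let $F_e$ be the corresponding flat of $G$. Lemma~\ref{le21}, applied to $G/e$, now gives Claim 1.

\claim{2} If $e'\in F_e$, then $F_{e'}=F_e$.

Every flat of rank $3$ containing $F_e$ has weight greater than $x$, and so contains $F_{e'}$. As $E$ has rank at least $4$, there are two such flats, and they meet in $F_e$. Thus Claim 2 holds.

\smallskip
By Claim 2, the flats $F_e$ partition $E$. Let $F_1$ be one of them. Choose $e_2\notin F_1$, choose $e_3$ outside the closure of $F_1\cup\{e_2\}$, and let $F_i=F_{e_i}$ for $i=2,3$. Then $F_1\cup F_2\cup F_3$ has rank at least $4$, while $F_1\cup F_2$ has rank $3$ by Claim 1.

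A flat of rank $2$ is a pair of edges or a triangle, and two edge-disjoint triangles have rank $4$. So $F_1$ or $F_2$ has only two edges. Take a heaviest edge from each $F_i$. These three edges have total weight at least $x/2+x/3+x/3>x$. By Claims 1 and 2, their closure contains $F_1\cup F_2\cup F_3$. But it has rank at most $3$, a contradiction.
\proofend

We call an edge $e$ {\it dominant} if every flat avoiding $e$ has weight at most $m_e$.

\begin{pro}\label{pr22}
Let $n\ge5$. If $G$ has no dominant edge, then $f_G$ has exactly one critical point $x_0$ in $(0,M)$, and $f_G''(x_0)<0$. A dominant edge is strictly heavier than every other edge.
\end{pro}

\proof If there is no dominant edge, then Lemmas~\ref{le21} and \ref{le22} show that $f_G''\ne0$ at each critical point in $(0,M)$. The critical points are the maxima and they form an interval, so the first statement follows. If $e$ is dominant, any other edge lies in a flat of rank $n-2\ge2$ avoiding $e$. This gives the second statement.
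\proofend

\section{Preliminaries on the coefficients of Kac polynomials}\label{sec3}

We keep the notation of the introduction and assume that $\Gamma$ is connected and $n\ge2$.

\subsection{Consequences of Hua's formula}

For integer partitions $\lambda$ and $\nu$, let $\langle\lambda,\nu\rangle=\sum_j\lambda'_j\nu'_j$, where the prime denotes conjugation. Let
$$b_\lambda(q)=q^{\langle\lambda,\lambda\rangle}\prod_{j\ge1}\ \prod_{l=1}^{c_j}(1-q^{-l}),$$
where $c_j$ is the number of parts of $\lambda$ equal to $j$. Hua's formula \cite{hua} states that, for any quiver $Q$,
\begin{equation}\label{hua}
\sum_{\beta\ne0}A_{Q,\beta}(q)z^\beta=(q-1)\Log Z_Q,\qquad
Z_Q=\sum_{\lambda=(\lambda^i)_{i\in I}}\frac{\prod_{i\to j}q^{\langle\lambda^i,\lambda^j\rangle}}{\prod_ib_{\lambda^i}(q)}\prod_iz_i^{|\lambda^i|}.
\end{equation}
Here $\Log Z=\sum_{d\ge1}\frac{\mu(d)}d\log Z(q^d,z^d)$, and $\mu(d)$ is the number-theoretic M\"obius function.

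\begin{lem}\label{le31}
There are finitely many rational functions $R_s(q)$, indexed by integers $s\ge0$ and independent of $N$, such that $A_{Q_N,\alpha}(q)=\sum_sq^{Ns}R_s(q)$ and the following properties hold:
\begin{enumerate}
\item[(i)] the non-zero finite poles of $R_s$ are roots of unity, and a pole at a root of unity of order $o\ge2$ has order at most $n/o$;
\item[(ii)] $\displaystyle\lim_{q\to1}(q-1)^{n-1}R_s(q)=\frac1{\alpha!}\sum_{\pi:\ m(\pi)=s-s_0}\mu(\pi)$; and
\item[(iii)] if no loop is heavy, then $R_s=0$ for $s>M$, and $R_M=q^c(1-q^{-1})\big/\prod_i\prod_{l=1}^{\alpha_i}(1-q^{-l})$ for some integer $c$.
\end{enumerate}
\end{lem}

\proof Expand the logarithm in (\ref{hua}) for $Q_N$. The terms contributing to $z^\alpha$ are indexed by an integer $d$ and a list $\lambda_1,\cdots,\lambda_\ell$ of non-empty tuples of partitions with $d\sum_t|\lambda_t^i|=\alpha_i$ for all $i$. Such a term is
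$$\frac{\mu(d)}d\cdot\frac{(-1)^{\ell-1}}\ell\cdot\frac{(q-1)\,q^{Ns+c}}{\prod_{t,i}b_{\lambda_t^i}(q^d)},\qquad s=d\sum_t\sum_{i,j}h_{ij}\langle\lambda_t^i,\lambda_t^j\rangle,$$
where $c$ comes from the arrows which are not heavy. We collect the terms according to $s$.

(i). At a root of unity of order $o$, at most $ad/o$ of the factors $1-q^{-dl}$ with $1\le l\le a$ vanish. The partitions $\lambda_t^i$ have at most $n/d$ parts in total. This gives (i).

(ii). The order of the pole at $1$ is the total number of parts minus one. It equals $n-1$ only when $d=1$ and $\lambda_t^i=(1^{\beta_{t,i}})$ for all $t,i$. The denominator is then asymptotic to $(q-1)^n\prod_t\beta_t!$. There are $\alpha!/\prod_t\beta_t!$ ordered set partitions of $V(\Gamma)$ whose $t$-th block has $\beta_{t,i}$ copies of $i$, and each of them has $m(\pi)=s-s_0$. Thus (ii) holds.

(iii). For a heavy arrow $i\to j$, we have $d\sum_t\langle\lambda_t^i,\lambda_t^j\rangle\le\alpha_i\alpha_j$. Equality holds only if $d=1$ and some $t$ has $\lambda_t^i=(1^{\alpha_i})$ and $\lambda_t^j=(1^{\alpha_j})$. As the heavy arrows connect all vertices, exactly one term has $s=M$, and it has the stated form.
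\proofend

\begin{pro}\label{pr31}
The estimate
\begin{equation}\label{eqdiff}
[q^k]\,(1-q^\delta)^jA_{Q_N,\alpha}(q)=\frac{\delta^jN^{n-2-j}}{\alpha!}\left(f_\Gamma^{(j)}\Big(\frac kN-s_0\Big)+O\Big(\frac1N\Big)\right)
\end{equation}
holds uniformly in $k$ in each of the following cases:
(a) $j=0$ and $n\ge3$;
(b) $j\le2$, $\delta=1$ and $n\ge7$;
(c) $j\le2$, $\delta=2$ and $n\ge5$.
\end{pro}

\proof Let $u=n-1-j\ge2$ and $R=(1-q^\delta)^jR_s$. The pole of $R$ at $1$ has order at most $u$. By Lemma~\ref{le31}\,(i), its poles at the other roots of unity have order at most $u-1$. Indeed, $\lfloor n/2\rfloor\le n-2$ in case (a), and $\lfloor n/2\rfloor\le n-4$ in case (b). In case (c), we have $\lfloor n/2\rfloor-j\le n-2-j$ at $q=-1$, and $\lfloor n/3\rfloor\le n-4$ elsewhere. By partial fractions,
$$[q^i]R=\frac{\gamma}{(u-1)!}\,i_+^{u-1}+O\big((1+|i|)^{u-2}\big),\qquad\gamma=\lim_{q\to1}(1-q)^uR(q).$$
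We may assume that $k=O(N)$, as otherwise the coefficient and the spline both vanish. Taking $i=k-Ns$, summing over $s$ and applying Lemma~\ref{le31}\,(ii) gives (\ref{eqdiff}).
\proofend

The next identity will be used when $\Gamma$ has a dominant edge.

\begin{lem}\label{le32}
Let $u\ne v$ be vertices of a quiver $Q$ with $\alpha_u=\alpha_v=1$, joined by $L$ arrows. Let $(Q',\alpha')$ be obtained by deleting these arrows and identifying $u$ and $v$ to one vertex $w$ with $\alpha'_w=1$. Then
$$(1-q)A_{Q,\alpha}(q)=\sum_{\substack{\beta\le\alpha\\ \beta_u=1,\ \beta_v=0}}A_{Q,\beta}(q)A_{Q,\alpha-\beta}(q)-q^LA_{Q',\alpha'}(q).$$
\end{lem}

\proof Modulo $z_u^2$ and $z_v^2$, write $Z_Q=X_0(1+X_uz_u+X_vz_v+q^LXz_uz_v)$, where $X_0,X_u,X_v,X$ are series in the other variables. Since $b_{(1)}(q)=q-1$, we have $Z_{Q'}=X_0(1+(q-1)Xz_w)$ modulo $z_w^2$. The coefficients of $z_u$, $z_v$ and $z_uz_v$ in $\Log Z_Q$ are $X_u$, $X_v$ and $q^LX-X_uX_v$. The coefficient of $z_w$ in $\Log Z_{Q'}$ is $(q-1)X$. The result follows from (\ref{hua}).
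\proofend

\subsection{The two ends of the coefficient sequence}

Near $k=0$ and $k=NM$, the main term of (\ref{eqdiff}) is no larger than the error. There we need an exact argument.

\begin{pro}\label{pr32}
Assume that no loop is heavy. For large $N$, the sequence $a_k(N)$ is weakly increasing for $k\le N/2$ and weakly decreasing for $k\ge N(M-1/2)$.
\end{pro}

\proof The assumptions imply that $Q$ has at least two vertices. By Lemma~\ref{le31}\,(iii), the expansion of $(1-q^{-1})R_M$ in powers of $q^{-1}$ has non-negative coefficients. In the expansion of $\sum_sq^{Ns}R_s$ in powers of $q^{-1}$, the terms with $s<M$ have degree at most $N(M-1)+O(1)$. This proves the second statement.

In the expansion at $0$, the terms with $s>0$ begin in degree at least $N-O(1)$. So it remains to show that $(1-q)R_0$ has non-negative coefficients.

Call a set of vertices of $Q$ {\it independent} if it contains no two ends of a heavy arrow. Let $Q^\circ$ be $Q$ without its heavy arrows. Let $Y$ be the part of $Z_{Q^\circ}$ formed by the monomials $z^\beta$ with independent support. By the proof of Lemma~\ref{le31}, $R_0$ is the coefficient of $z^\alpha$ in $(q-1)\Log Y$.

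As Kac polynomials have non-negative integer coefficients, we can write
$$\sum_{\beta\text{ with independent support}}A_{Q^\circ,\beta}(q)z^\beta=\sum_{g\in\mathcal G}q^{j_g}z^{\beta_g}$$
for an index set $\mathcal G$. Call $g,g'\in\mathcal G$ {\it compatible} if $\beta_g+\beta_{g'}$ has independent support; each $g$ is compatible with itself. For $r\ge0$, introduce a letter $v_{g,r}$ of weight $q^{j_g+r}z^{\beta_g}$. By (\ref{hua}), $Y$ is the part of $\prod_{g,r}(1-q^{j_g+r}z^{\beta_g})$ with independent support. Hence
$$Y=\sum_K(-1)^{|K|}\operatorname{wt}(K),$$
where $K$ runs over the finite sets of pairwise compatible letters. By the theorem of Cartier and Foata \cite{cf}, $1/Y$ enumerates the words in these letters up to commutation of compatible letters.

Let $V_g$ be the complex vector space with basis $v_{g,0},v_{g,1},\cdots$. Let $\mathfrak L$ be the Lie algebra generated by the spaces $V_g$ subject to $[V_g,V_{g'}]=0$ for all compatible $g,g'$. Its enveloping algebra has Hilbert series $1/Y$. By the Poincar\'e--Birkhoff--Witt theorem, $\mathfrak L$ has Hilbert series $-\Log Y$. Thus $R_0=(1-q)H(q)$, where $H(q)$ is the Hilbert series of the component $\mathfrak L_\alpha$ of $z$-degree $\alpha$.

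The relations are invariant under all linear maps of each $V_g$. So $\mathfrak L_\alpha$ is a polynomial functor of these spaces, and hence a direct sum of tensor products of Schur functors. Therefore $H(q)$ is a sum of terms
$$q^c\prod_gs_{\lambda_g}(1,q,q^2,\cdots)\qquad\mbox{with}\quad\sum_g|\lambda_g|\,\beta_g=\alpha.$$
The support of $\alpha$ is not independent, so at least two of the partitions $\lambda_g$ are non-empty in each term. The specialization $s_\lambda(1,q,q^2,\cdots)$ is a power of $q$ divided by $\prod_h(1-q^h)$, where $h$ runs over the hook lengths of $\lambda$ \cite[I.3]{mac}. Every non-empty partition has a hook of length $1$. Hence $(1-q)R_0=(1-q)^2H(q)$ has non-negative coefficients.
\proofend

\section{Proofs of Theorems~\ref{th1} and \ref{th2} via Tutte splines}\label{sec4}

\noindent{\it Proof of Theorem~\ref{th1}}: The estimate is Proposition~\ref{pr31}\,(a). The properties of $f_\Gamma$ follow from (\ref{eqf}), (\ref{eqf2}) and Proposition~\ref{pr21}.
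\proofend

\noindent{\it Proof of Theorem~\ref{th2}}: Write $a_k=a_k(N)$ and let $N$ be large.

\smallskip\noindent{\bf Case 1}: $\Gamma$ has no dominant edge.

Let $\delta=1$ for (i) and $\delta=2$ for (ii), and let $d_k=a_k-a_{k-\delta}$. By Proposition~\ref{pr22}, $f_\Gamma'>0$ on $(0,x_0)$ and $f_\Gamma'<0$ on $(x_0,M)$. We can choose $0<\varepsilon<1/3$ such that $J=[x_0-\varepsilon,x_0+\varepsilon]$ lies in $(\varepsilon,M-\varepsilon)$ and $f_\Gamma''<0$ on $J$.

By Proposition~\ref{pr32}, $d_k\ge0$ for $k/N\le\varepsilon$, and $d_k\le0$ for $k/N\ge M-\varepsilon$. By (\ref{eqdiff}) with $j=1$, we have $d_k>0$ for $\varepsilon\le k/N\le x_0-\varepsilon$, and $d_k<0$ for $x_0+\varepsilon\le k/N\le M-\varepsilon$. By (\ref{eqdiff}) with $j=2$, we have $d_k<d_{k-\delta}$ for $k/N\in J$. So, within each residue class modulo $\delta$, a negative $d_k$ is never followed by a positive one. This is the required unimodality.

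\smallskip\noindent{\bf Case 2}: $\Gamma$ has a dominant edge $e$.

We show that the whole sequence is unimodal, which gives both (i) and (ii). By Proposition~\ref{pr22}, $e$ is fixed by every permutation of the copies of a vertex of $Q$. Its ends are copies of different vertices $u$ and $v$, as no loop is heavy. Hence $\alpha_u=\alpha_v=1$. Applying Lemma~\ref{le32} to $Q_N$ gives
$$\sum_k(a_k-a_{k-1})q^k=B(q)-D(q),$$
where $B=\sum_\beta A_{Q_N,\beta}A_{Q_N,\alpha-\beta}$, $D=q^LA_{Q'_N,\alpha'}$ and $L=Nm_e+O(1)$. Both $B$ and $D$ have non-negative coefficients.

The pair $(Q',\alpha')$ satisfies the assumptions of Proposition~\ref{pr32}. So the coefficients of $D$ vanish for $k\le N(m_e-1/3)$ and weakly increase for $k\le N(m_e+1/3)$.

Each $\beta$ in the sum $B$ corresponds, up to symmetry, to a partition $\pi$ of $V(\Gamma)$ into two blocks which separates the ends of $e$. Thus $m(\pi)\le m_e$. By the degree formula for Kac polynomials, the term of $\beta$ has degree at most $Nm(\pi)+O(1)$. So the coefficients of $B$ vanish for $k\ge N(m_e+1/3)$, and only the terms with $m(\pi)=m_e$ contribute for $k\ge N(m_e-1/3)$.

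For such a term, the flat of $\pi$ is maximal among those avoiding $e$, so both blocks are connected. A block with one vertex contributes a monomial. At least one block has two or more vertices, and Lemma~\ref{le31}\,(iii) applies to each such block. Hence, apart from terms of degree at most $N(m_e-1)+O(1)$, the product $(1-q^{-1})A_{Q_N,\beta}A_{Q_N,\alpha-\beta}$ has non-negative coefficients. Thus the coefficients of $B$ weakly decrease for $k\ge N(m_e-1/3)$.

It follows that $a_k-a_{k-1}$ is weakly decreasing on the range $|k-Nm_e|\le N/3$, non-negative to its left and non-positive to its right. This completes the proof.
\proofend

\section{Proof of Theorem~\ref{th3} via Tutte splines}\label{sec5}

By the symmetry of $P_p(q)$, we may assume that $p=(\kappa,n-k)$, where $\kappa$ is an ordered partition of $k$. There are finitely many choices of $\kappa$, so we fix one. Let $D_\kappa(q)=\prod_i\prod_{l=1}^{\kappa_i}(q^l-1)$.

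For an integer partition $\tau$, let $\phi_\tau(q)=\sum_t[\tau_t]$. If $|\tau|=k$, let $\gamma_\tau=(-1)^{k-1}\sum_\pi\mu(\pi)$, where $\pi$ runs over the partitions of a $k$-set with block sizes $\tau$, and let $m_\tau=\sum_t\binom{\tau_t}2$. For $k\ge2$, the Tutte spline of the complete graph $K_k$ is then
$$f(x)=\frac1{(k-2)!}\sum_{|\tau|=k}\gamma_\tau(x-m_\tau)_+^{k-2}.$$

\begin{lem}\label{le51}
There are rational functions $c_\tau(q)$, independent of $n$ and with finite poles only at $0$ and at roots of unity, such that
$$P_{(\kappa,n-k)}(q)=\sum_{1\le|\tau|\le k}c_\tau(q)\,\phi_\tau(q)^n.$$
If $|\tau|=k$, then $(1-q)^{k-1}c_\tau(q)\to\gamma_\tau/\kappa!$ as $q\to1$. Moreover,
$$c_{(1^k)}(q)=\frac{(k-1)!}{\kappa!\,(1-q)^{k-1}},\qquad c_{(k)}(q)=\frac{(q-1)\,q^{-\binom k2}}{D_\kappa(q)}.$$
\end{lem}

\proof Extend (\ref{eqP}) to vectors $p$ with zero entries, and apply (\ref{eqC}) to each $G_t$. By MacMahon's inversion formula, the sum of $q^{|E(G_t)|}$ over the maps $t$ of type $p$ is the $q$-multinomial coefficient $\binom np_q$. Using this within each block of $\pi$, we get
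$$\sum_{n\ge1}\frac{z^n}{n!}\sum_{|p|=n}(q-1)^{n-1}P_p(q)\,y^p=\log\sum_{n\ge0}\frac{z^n}{n!}\sum_{|p|=n}\binom np_qy^p.$$
Set the last variable $y_m$ equal to $1$. For $\beta\in\mathbb N^{m-1}$ with $|\beta|=b$, and for all $n\ge0$,
$$\binom n{\beta,\,n-b}_q=\frac{\prod_{i=0}^{b-1}(q^{n-i}-1)}{D_\beta(q)}=\sum_{j=0}^bc_{\beta,j}(q)\,q^{jn},$$
where $c_{\beta,j}$ does not depend on $n$ and $c_{\beta,b}=q^{-\binom b2}/D_\beta$. So the argument of the logarithm is $e^z\big(1+\sum_{\beta\ne0}\sum_jc_{\beta,j}\,y^\beta e^{z(q^j-1)}\big)$. Extracting the coefficient of $y^\kappa z^n/n!$ gives
\begin{equation}\label{eqtier}
P_{(\kappa,n-k)}(q)=(q-1)\sum_{\ell\ge1}\frac{(-1)^{\ell-1}}\ell\sum_{\substack{\beta_1+\cdots+\beta_\ell=\kappa\\ \beta_t\ne0}}\ \sum_{0\le j_t\le|\beta_t|}\ \prod_tc_{\beta_t,j_t}(q)\,\Big(\sum_t[j_t]\Big)^n.
\end{equation}
Collect the terms according to the partition $\tau$ formed by the non-zero $j_t$. If $|\tau|=k$, then $j_t=|\beta_t|$ for all $t$. The limit then follows as in Lemma~\ref{le31}\,(ii), and the last two formulas are the cases $\ell=k$ and $\ell=1$.
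\proofend

\noindent{\it Proof of Theorem~\ref{th3}}: By (\ref{eqtier}), $P_{(1,n-1)}(q)=1$ and
$$(1-q)P_{(2,n-2)}(q)=2^{n-1}-1-\frac{(1+q)^{n-1}-1}q.$$
Together with $P_{(1,1,n-2)}=P_{(2,n-1)}$, this settles $k\le2$.

Now let $k\ge3$ and let $n$ be large. Define
$$d_j=\kappa!\,k^{-n}\,[q^j](1-q)P_p(q),\qquad \nu=n/k,\qquad x=j/\nu.$$
We only need to consider $0\le j\le kn$. Below, $C$ denotes a constant depending on $\kappa$. For $|\tau|=k$, let $S_\tau$ be a random variable with probability generating function $(\phi_\tau/k)^n$. It is a sum of $n$ independent bounded variables, and its mean is $\nu m_\tau$. The terms with $|\tau|<k$ contribute $O(n^C(1-1/k)^n)$ to $d_j$.

\claim{1} $d_j>0$ for $0\le x\le1/2$.

The term $\tau=(1^k)$ contributes $(k-1)!\binom{j+k-3}{k-3}\ge1$. Every other $\tau$ with $|\tau|=k$ has $m_\tau\ge1$ and contributes $O(n^C\Pr(S_\tau\le j+C))$. This is exponentially small by Hoeffding's inequality. Thus Claim 1 holds.

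\claim{2} There is $\eta>0$ such that $d_j\le0$ for $x\ge\binom k2-\eta$.

Here we expand each term of $(q-1)P_p(q)$ in powers of $q^{-1}$. The term $\tau=(k)$ is
$$q^{-\binom k2}\,\frac{(q-1)(q^k-1)}{D_\kappa(q)}\,[k]^{n-1}.$$
The fraction has non-negative coefficients and leading coefficient $1$. Indeed, its numerator cancels if $\kappa=(k)$; otherwise the numerator is $(q-1)^2[k]$ and $q-1$ occurs at least twice in the product $D_\kappa$. So this term has non-negative coefficients, and that of $q^j$ is at least $[q^{j+c}][k]^{n-1}$ for a constant $c$. By Stirling's formula, the latter is $\Lambda(j/n)^ne^{o(n)}$, uniformly for $j/n$ in compact subsets of $(0,k-1)$, where
$$\Lambda(y)=\min_{t>0}\phi_{(k)}(t)\,t^{-y}.$$
For $\tau\ne(k)$, the coefficient of $q^j$ vanishes if $j>(k-2)n+C$, and it is $O(n^C\phi_\tau(t)^nt^{-j})$ for each fixed $t\ge1$.

We check that, for each $y\in[(k-1)/2,\,k-3/2]$ and each $\tau\ne(k)$, some $t\ge1$ satisfies $\phi_\tau(t)t^{-y}<\Lambda(y)$. If $y>(k-1)/2$, the minimum defining $\Lambda(y)$ is attained at some $t>1$, where $\phi_\tau(t)<\phi_{(k)}(t)$. If $y=(k-1)/2$, then $\Lambda(y)=k$. In this case either $\phi_\tau(1)<k$, or $\phi_\tau(1)=k$ and $\phi_\tau'(1)=m_\tau<ky$; so any $t$ slightly larger than $1$ works. By compactness, the term $\tau=(k)$ exceeds the others by an exponential factor for $j/n$ in a neighbourhood of this interval. For larger $j$, the other terms vanish. Thus Claim 2 holds.

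\claim{3} Let $|\tau|=k$, $i\in\{1,2\}$ and $u=k-1-i$. Uniformly in $j$,
$$\kappa!\,k^{-n}[q^j](1-q)^ic_\tau\phi_\tau^n=
\begin{cases}
\dfrac{\gamma_\tau}{(u-1)!}\,\mathbb E\,(j-S_\tau)_+^{u-1}+o(n^{u-1}),&\mbox{if }u\ge1;\\[2mm]
\gamma_\tau\Pr(S_\tau=j)+O(1/n),&\mbox{if }u=0.
\end{cases}$$

For $\tau=(1^k)$, we have $S_\tau=0$ and the claim follows from Lemma~\ref{le51}. For the other $\tau$, write
$$\kappa!\,(1-q)^ic_\tau(q)=\sum_{a=0}^ug_a(1-q)^{-a}+(1-q)\tilde c(q),$$
where $g_u=\gamma_\tau$ and $\tilde c$ is regular at $1$. The constant and linear coefficients of $\phi_\tau$ are positive. Hence there is $c>0$ such that $|\phi_\tau(q)/k|\le e^{-c\theta^2}$ whenever $|q|=1-1/n$ and $\arg q=\theta\in[-\pi,\pi]$. On this circle, $|q|^{-j}=O(1)$ and $|1-q|\le1/n+|\theta|$. Also, $\tilde c$ is bounded for small $\theta$ and is $O(n^C)$ elsewhere. By Cauchy's formula, the last summand contributes $O(1/n)$, and $\Pr(S_\tau=j)=O(n^{-1/2})$.

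The summand $a=0$ contributes $g_0\Pr(S_\tau=j)$. A summand with $a\ge1$ contributes $g_a\sum_{s\le j}\Pr(S_\tau=s)\binom{j-s+a-1}{a-1}$. Claim 3 follows.

\smallskip
We can now finish the proof. We may take $\eta$ as small as we like. By Claims 1 and 2, it remains to show that a negative $d_j$ is never followed by a positive one in the range $1/2\le x\le\binom k2-\eta$. For $k\ge4$, Claim 3 and the law of large numbers give, uniformly,
$$d_j=\nu^{k-3}(f'(x)+o(1)).$$

If $k\ge5$, we similarly get $d_j-d_{j-1}=\nu^{k-4}(f''(x)+o(1))$. The graph $K_k$ has no dominant edge, by Proposition~\ref{pr22}. So we conclude as in Case 1 of Section~\ref{sec4}.

If $k=4$, then $f'(x)=6x_+-12(x-1)_++3(x-2)_++4(x-3)_+-(x-6)_+$. This is positive on $(0,2)$ and negative on $(2,6)$. For $|x-2|\le1/2$, Claim 3 gives
$$d_j-d_{j-1}=6-12+3\Pr(S_{(2,2)}\le j)+o(1)<0,$$
and the same conclusion follows.

If $k=3$, then $S=S_{(2,1)}$ is binomial with parameters $n$ and $1/3$, and Claim 3 gives $d_j=2-3\Pr(S\le j)+o(1)$. By Chebyshev's inequality, $d_j>0$ for $j<n/3-2\sqrt n$ and $d_j<0$ for $j>n/3+2\sqrt n$. Between these bounds, $\Pr(S=j)$ is at least a constant times $n^{-1/2}$. Hence $d_j-d_{j-1}=-3\Pr(S=j)+O(1/n)<0$ there. This completes the proof.
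\proofend

\section{Proof of Theorem~\ref{th4}}\label{sec6}

By the formula of Nakajima and Yoshioka \cite[Section 3]{ny},
$$\sum_{c\ge0}z^c\sum_jb_{2j}(M(r,c))\,q^j=\prod_{d\ge1}\prod_{a=1}^r\frac1{1-q^{rd-a}z^d}.$$
Let $h_c=\binom{r+c-1}c_q$. The coefficient of $z^4$ is
$$F(q)=h_4+q^r[r]\,h_2+q^{2r}h_2+q^{2r}[r]^2+q^{3r}[r].$$
Expanding the numerators of $h_2$, $h_4$ and $[r]$ in powers of $q^r$, we obtain, modulo $q^{3r}$,
\begin{equation}\label{eqG}
(1-q)F(q)\equiv\frac{1+q^3}{(1-q^2)(1-q^4)(1-q^6)}-\frac{q^{r+3}}{(1-q)(1-q^2)(1-q^3)}+q^{2r}W(q),
\end{equation}
where
$$W(q)=\frac q{(1-q)(1-q^2)^2}-\frac{q(2+q)}{(1-q)(1-q^2)}=-q-2q^2-2q^3-3q^4-\cdots.$$
Let $\rho(j)$ be the number of partitions of $j$ into parts at most $3$. For $r\ge5$, the coefficients of $q^{2r+3}$ and $q^{2r+4}$ in (\ref{eqG}) give
$$b_{4r+6}-b_{4r+4}=\rho(r)-\rho(r)-2=-2,\qquad b_{4r+8}-b_{4r+6}=\rho(r+2)-\rho(r+1)-3.$$
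The difference $\rho(r+2)-\rho(r+1)$ is the number of solutions of $2a+3b=r+2$ in non-negative integers. For $r\ge18$, there are at least four solutions, with $b\in\{0,2,4,6\}$ if $r$ is even and $b\in\{1,3,5,7\}$ if $r$ is odd. Hence Theorem~\ref{th4} holds.
\proofend

\end{document}
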